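\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Logic}{\textup{CGNFP(TC)}}
\newcommand{\Exp}{\textsf{ExpTime}}
\newcommand{\TwoExp}{\textsf{2ExpTime}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\ini}{\mathsf{ini}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\M}{\mathbb{M}}
\newcommand{\down}{^{\downarrow}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pt}{\mathsf{t}}

\title{Finite Satisfiability of\\ Guarded Negation Transitive Closure Logic}
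\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study guarded negation transitive closure logic (GNTC) over finite structures, and prove that its finite satisfiability problem is \TwoExp-complete. Decidability was open even for Propositional Dynamic Logic with loops, for which we obtain \Exp-completeness. The proof applies to the extension of GNTC with clique guards and guarded least fixpoints. For this logic we show that (i) satisfiability is \TwoExp-complete, and (ii) finite satisfiability is \TwoExp-complete when negatively occurring transitive closures have no free fixpoint variables. Both upper bounds come from one exponential-time reduction to alternating automata on graphs. Finite models are constructed by means of the Herwig--Lascar theorem on free groups.
\end{abstract}

\section{Introduction}

Many decidable fragments of first-order logic allow a critical operation only on tuples that are covered by an atom, called a guard. Guarding quantifiers gives the guarded fragment~\cite{ANB}. Guarding negation gives the guarded negation fragment GNFO~\cite{BCS}, which also contains all unions of conjunctive queries. Both logics have the finite model property. It therefore makes no difference whether one reasons about all structures or only about finite ones, such as databases.

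With recursion, the two questions come apart. For the fixpoint extension GNFP of GNFO, satisfiability and finite satisfiability differ, although both are \TwoExp-complete~\cite{BCS}. However, GNFP cannot define transitive closures~\cite{BBV}. Figueira, Figueira and Nakamura~\cite{FFN} study the extension GNTC of GNFO with guarded transitive closure, and prove that its satisfiability problem is \TwoExp-complete. Their procedure searches for a model of bounded treewidth, which may be infinite. For instance, the GNTC sentence
\begin{equation}\label{eq:example}
\forall x\exists y\,Rxy\ \land\ \lnot\exists x\exists y\,\big(Rxy\land[Ruv]^*_{uv}\,yx\big)
\end{equation}
has infinite models only.

Finite models are difficult because a sentence can both demand and forbid cycles of unbounded length, while folding an infinite model into a finite one creates new cycles. Decidability of finite satisfiability is left open in~\cite{FFN}. It has been open already for a small fragment of GNTC, the Propositional Dynamic Logic (PDL) with loops that Danecki introduced in 1984~\cite{Dan}; see~\cite{GLL,BS}. This leads to our question: \emph{Is finite satisfiability of GNTC decidable, and is it harder than satisfiability?} We show that it is decidable, with the same complexity.

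\paragraph{Contributions.}
Our main result is that finite satisfiability of GNTC is \TwoExp-complete (Theorem~\ref{thm:main}). It follows that finite satisfiability is in \TwoExp\ for PDL with intersection and converse (ICPDL) and for the other logics captured by GNTC (Corollary~\ref{cor:others}). For PDL with loops, with or without converse, we obtain the optimal bound \Exp\ (Theorem~\ref{thm:loop}).

We work with a larger logic, \Logic, which has clique guards, guarded transitive closure and guarded least fixpoints, nested freely. It contains both GNTC and GNFP. We prove that its satisfiability problem is \TwoExp-complete. This extends the main theorem of~\cite{FFN} in both directions proposed in the conclusion of that paper. For finite satisfiability we need one restriction: a transitive closure under an odd number of negations must have no free fixpoint variable. The restriction is vacuous for GNTC, for its clique-guarded version, and for GNFP.

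\paragraph{Related work.}
The closest result is due to Bednarczyk and Swoboda~\cite{BS}. They prove that finite satisfiability is \Exp-complete for PDL with loops and converse, for formulas in negation normal form in which every negated non-atomic loop has the form $\mathrm{loop}(\pi^+)$. Theorem~\ref{thm:loop} removes this condition. Finite entailment of conjunctive regular path queries is in \TwoExp\ over $\mathcal{ALC}$ ontologies~\cite{GGIM}. As reported in~\cite{BS}, a 2026 result of Gutowski on such queries gives decidability, without a complexity bound, when loops occur only under negation. Finite satisfiability is also decidable for unary negation with transitive relations~\cite{DK}. Over arbitrary structures, the logic GNFP-UP of~\cite{BBV} contains GNTC and GNFP, but it is non-elementary.

Our proof uses two theorems as black boxes. One is Boja\'nczyk's algorithm for alternating automata on finite graphs~\cite{Boj}, which we apply to graphs of bags as B\'ar\'any and Boja\'nczyk do~\cite{BB}. The other is the theorem of Herwig and Lascar~\cite{HL} on coset equations in free groups. It is equivalent to Ash's theorem~\cite{Ash} and strengthens that of Ribes and Zalesskii~\cite{RZ}; see~\cite{ABO}.

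Several further ingredients have known sources. Reversing the transitions inside strongly connected components is how one computes the profinite closure of a rational subset of a free group~\cite{PR,RZ,Ste}, and it resembles cycle reversion for database dependencies~\cite{CKV}. Our rules for cuts are a variant of the local checker of~\cite{FFN} and of the product automata of~\cite{GLL}. Clique guards are handled by the construction of Hodkinson and Otto~\cite{HO}. What we add is that reversal can be certified by a parity condition, and that it can be iterated through nested conjunctions and transitive closures at a single exponential cost.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the logic and states the results we import. Section~\ref{sec:approach} states the main theorem and outlines its proof. Section~\ref{sec:covers} studies automata on covers of a graph, independently of the logic, and Section~\ref{sec:bags} gives the reduction. Section~\ref{sec:pdl} treats dynamic logics, and Section~\ref{sec:conclusion} concludes.

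\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and $\|\varphi\|$ for the size of a formula. Structures are non-empty and relational, over the finite signature of the sentence at hand. We put no bound on their cardinality. Our logics are contained in least fixpoint logic, so countable structures give the same satisfiability problem, by the L\"owenheim--Skolem property of that logic.

\subsection{GNTC and \Logic}

A tuple is a \emph{clique} if any two distinct entries of it occur together in some fact. This is expressed by the positive existential formula
\[
\cl(\bar x)\ :=\ \bigwedge_i x_i=x_i\ \land\ \bigwedge_{i<j}\Big(x_i=x_j\lor\bigvee_{R,\ a\neq b}\exists\bar y\,(R\bar y\land y_a=x_i\land y_b=x_j)\Big),
\]
which has polynomial size. It is omitted when $\bar x$ is empty. The formulas of \Logic\ are given by
\begin{align*}
\varphi,\psi\ ::=\ &R\bar x\ \mid\ x=y\ \mid\ X\bar x\ \mid\ \varphi\land\psi\ \mid\ \varphi\lor\psi\ \mid\ \exists x\,\varphi\ \mid\ \cl(\bar x)\land\lnot\varphi\\
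&\mid\ [\cl(\bar u)\land\cl(\bar v)\land\varphi]^*_{\bar u\bar v}\,\bar x\bar y\ \mid\ [\mu_{X,\bar u}\ \cl(\bar u)\land\varphi]\,\bar x .
\end{align*}
In the last three cases, the free first-order variables of $\varphi$ are among $\bar x$, $\bar u\bar v$ and $\bar u$, respectively. The formula in square brackets is the \emph{body}. In a \emph{TC-formula} $[\eta]^*_{\bar u\bar v}\,\bar x\bar y$, the four tuples have the same length $r\geq1$, its \emph{arity}. The formula says that $(\bar x,\bar y)$ is in the reflexive-transitive closure of the relation that $\eta$ defines on $r$-tuples. In a fixpoint formula, $X$ occurs in the body only under an even number of negations, and $\mu$ denotes the least fixpoint.

GNTC is the variant without fixpoints in which the guards are single atoms, and GNFP is the variant with atomic guards and without TC-formulas. An atom implies that its variables form a clique. Hence both logics translate into \Logic\ in polynomial time, by adding redundant conjuncts $\cl(\cdot)$. The same holds for their clique-guarded versions.

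By a subformula we mean an occurrence, and we assume that bound variables are renamed apart. A subformula is \emph{positive} or \emph{negative} according to whether it lies under an even or an odd number of negations. A fixpoint variable has the same polarity as its binder. A sentence is \emph{stratified} if no negative TC-subformula has a free fixpoint variable. All sentences of GNTC and of GNFP are stratified.

Our proof does not use guards in positive positions. Call a sentence \emph{normal} if it follows the grammar above, except that positive negations and positive fixpoints may be unguarded, and it has no positive TC-subformula. Every sentence is made normal in polynomial time by replacing each positive $[\eta]^*_{\bar u\bar v}\,\bar x\bar y$ with
\[
\big[\mu_{X,\bar u\bar w}\ \bar u=\bar w\lor\exists\bar v\,(\eta\land X\bar v\bar w)\big]\,\bar x\bar y .
\]
This preserves equivalence and stratification.

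\subsection{Fixpoint Terms on Graphs}

A \emph{graph} $G$ has a set $V$ of nodes and a set of \emph{darts} (directed edges). A dart $e$ leads from $\src(e)$ to $\tgt(e)$, and it is paired with a dart $\bar e\neq e$ in the opposite direction. Loops and parallel darts are allowed. Nodes and darts carry sets of letters from a finite alphabet. A \emph{move} is a dart or a node; a node $g$ is regarded as a move from $g$ to $g$, with $\bar g=g$.

We describe properties of graphs in the vectorial modal $\mu$-calculus~\cite{AN}. A \emph{term} denotes a vector of subsets of $V$. Terms are built from vector variables by applying operators and by taking least or greatest fixpoints over positively occurring variables. An \emph{operator} is a vector of modal formulas over the components of its arguments. These formulas use Boolean connectives, node letters, and modalities $\langle\beta\rangle$. Here $\beta$ is a Boolean condition on the letters of $e$ and $\bar e$, and $\langle\beta\rangle\psi$ holds at $g$ if some dart $e$ from $g$ satisfies $\beta$ and leads to a node satisfying $\psi$. The size of a term is the total size of its operators and binders.

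\begin{proposition}[\cite{Var,Boj}]\label{prop:terms}
Given a closed term with one component, one can decide in exponential time whether it holds at some node of some graph, and whether it holds at some node of some finite graph.
\end{proposition}

\begin{proof}
Consider alternating parity automata on vertex-labelled undirected graphs, which at each step stay in place or pass to a neighbour. One can decide in exponential time whether such an automaton accepts some graph~\cite{Var,GW}, and whether it accepts some finite graph (\cite{Boj}, as stated in~\cite[Theorem~2]{BB}). Terms translate into alternating parity automata with linearly many states~\cite{AN}. It remains to encode our graphs as undirected ones.

Encode a pair $\{e,\bar e\}$ by a path $\src(e)-s-t-\tgt(e)$ whose vertices are labelled \textsf{node}, \textsf{tail}, \textsf{head}, \textsf{node}. Attach the letters of a node to that node as pendant vertices. Attach the letters of $e$, and marked copies of those of $\bar e$, to $s$. Conversely, every labelled undirected graph decodes to a graph, with one pair of darts for each path labelled in this way. The automaton simulates $\langle\beta\rangle$ by traversing such a path in either direction and checking $\beta$ at $s$. It thus evaluates the term in the decoded graph. Encoding and decoding both preserve finiteness.
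\end{proof}

\subsection{Coset Equations in Free Groups}

\begin{proposition}[Herwig and Lascar {\cite[Theorem 3.3]{HL}}]\label{prop:HL}
Let $F$ be a finitely generated free group. Consider a finite system of equations of the forms
\[
xK=fK\qquad\text{and}\qquad xK=x'fK,
\]
where $x,x'$ are unknowns, $f\in F$, and $K$ is a finitely generated subgroup of $F$ that may vary from one equation to another. If the system has no solution in $F$, then there is a normal subgroup $N$ of finite index such that the system still has no solution after each $K$ is replaced with $KN$.
\end{proposition}

The original statement provides a subgroup of finite index above each $K$; take for $N$ the normal core of their intersection. Any smaller normal subgroup works as well.

\section{Finite Satisfiability: Proof Approach}\label{sec:approach}

The next two sections prove the following.

\begin{theorem}\label{thm:main}
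\leavevmode
\begin{enumerate}
\item Satisfiability of \Logic\ is \TwoExp-complete.
\item Finite satisfiability of stratified \Logic\ is \TwoExp-complete. In particular, finite satisfiability of GNTC is \TwoExp-complete.
\end{enumerate}
The upper bounds hold for all normal sentences in item~1, and for all stratified normal sentences in item~2.
\end{theorem}

We describe candidate models by \emph{bag graphs}. Each node carries a structure on $k$ names, and the darts say which names of adjacent nodes denote the same element. A bag graph $G$ has many covers, ranging from $G$ itself to its unfolding into a tree $T$. Whatever the sentence demands can be witnessed by walking in $G$, and such witnesses survive in every cover.

What the sentence forbids is more delicate, since a pattern may be absent from $T$ and yet present in every finite cover. For sentence~\eqref{eq:example}, let $G$ be a single node with a loop that describes a step to an $R$-successor. Then $T$ describes an infinite $R$-path, but every finite cover describes an $R$-cycle.

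The reason is that in a finite cover, going round a cycle of $G$ a suitable number of times amounts to going round it once backwards. Suppose that an automaton searches for a forbidden path, and that one of its transitions lies on a cycle of configurations in $G$. Then we may as well allow it to take this transition in reverse. In the example, one step forward and one reversed step reveal the forbidden cycle already in $T$. Proposition~\ref{prop:HL} implies that this is the only obstacle, even for conjunctions of paths (Lemma~\ref{lem:lift}). Three further observations turn this into an algorithm.

\begin{itemize}
\item We write the automata, with their reversed transitions, on $G$ as a \emph{certificate}. On a finite graph, a parity condition on runs expresses that no reversal has been forgotten. Proposition~\ref{prop:terms} can therefore search for $G$ and the certificate together.
\item On a tree, a conjunction of paths is recognised by a single automaton that remembers one state for each path (Lemma~\ref{lem:cuts}). Nested transitive closures thus give automata of single exponential size.
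\item Applying Lemma~\ref{lem:lift} once for each level of nesting gives a tower of finite covers. The top one yields a finite model. The algorithm never computes this tower.
\end{itemize}

For unrestricted satisfiability we drop the parity condition and use $T$ in place of the tower.

\section{Automata on Covers}\label{sec:covers}

Throughout this section, $G$ is a connected graph. Fix a spanning tree, and let $F$ be the free group with one generator for each pair $\{e,\bar e\}$ outside it. We give each move $a$ a \emph{label} $\lambda(a)\in F$. The two darts of such a pair get the generator and its inverse, and all other moves get $1$.

For a normal subgroup $N$ of $F$, the \emph{cover} $G_N$ has node set $V\times F/N$. For each dart $e$ from $g$ to $g'$ and each coset $uN$, it has a dart from $(g,uN)$ to $(g',u\lambda(e)N)$. Thus $G_F=G$, and $T:=G_{\{1\}}$ is the universal cover, which is a tree. If $N'\subseteq N$, there is a natural \emph{projection} $G_{N'}\to G_N$. We write $h\down$ for the projection to $G$ of a node or move $h$. Nodes and moves of a cover inherit all data attached to their projections.

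\subsection{Reversible Automata}

An \emph{automaton} $A$ over $G$ has a finite set $Q$ of states, and a set $A_a\subseteq Q\times Q$ of \emph{transitions} for each move $a$. A \emph{configuration} in a cover is a pair $(h,p)$ of a node and a state. A \emph{run} proceeds from $(h,p)$ to $(h',q)$ along a move $a$ from $h$ to $h'$ with $(p,q)\in A_{a}$. We write $\to_A^*$ for reachability by runs. Projections map runs to runs.

\begin{definition}
An automaton $A$ is \emph{saturated} if every $A_g$ is reflexive and transitive, and for every dart $e$ the composition $A_e;A_{\tgt(e)};A_{\bar e}$ is contained in $A_{\src(e)}$.

A transition $(p,q)\in A_a$ is \emph{one-way} if $(q,p)\notin A_{\bar a}$. The automaton is \emph{reversible} if no one-way transition lies on a cycle of configurations in $G$.
\end{definition}

Define the \emph{completion} $A^\sharp$ by putting $(p,q)\in A^\sharp_a$ iff $(\src(a),p)\to_A^*(\tgt(a),q)$ in $G$.

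\begin{lemma}\label{lem:completion}
The automaton $A^\sharp$ contains $A$, has the same reachability relation in $G$, and is saturated and reversible.
\end{lemma}

\begin{proof}
The first three properties are immediate. If $(p,q)\in A_a^\sharp$ lies on a cycle, then $(\tgt(a),q)\to_A^*(\src(a),p)$, and so $(q,p)\in A^\sharp_{\bar a}$.
\end{proof}

For configurations $c,c'$ in $G$, let $L_A(c,c')\subseteq F$ be the set of labels of runs from $c$ to $c'$. The label of a run is the product of the labels of its moves. By the definition of $G_N$,
\begin{equation}\label{eq:runs}
((g,uN),p)\to^*_A((g',u'N),q)\quad\text{iff}\quad u^{-1}u'\in L_A\big((g,p),(g',q)\big)\cdot N .
\end{equation}

\begin{lemma}\label{lem:products}
If $G$ is finite and $A$ is reversible, then $L_A(c,c')$ is a finite union of sets $f_1K_1\cdots f_rK_r$, where $r\geq 1$, $f_i\in F$, and each $K_i$ is a finitely generated subgroup of $F$.
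\end{lemma}

\begin{proof}
Let $C$ be a strongly connected component of the graph of configurations. Every transition inside $C$ has a reverse, which carries the inverse label. So for $d\in C$, the set $L_A(d,d)$ is a homomorphic image of the fundamental group of a finite graph, and hence a finitely generated subgroup. Moreover, for $d,d'\in C$ and any $f\in L_A(d,d')$, we have $L_A(d,d')=f\,L_A(d',d')$.

A run from $c$ to $c'$ passes through distinct components, and there are finitely many choices for the sequence of transitions by which it changes component. For each choice, the labels of the corresponding runs form a set of the required shape.
\end{proof}

\subsection{Lifting Matches to the Tree}

A \emph{network} $\kappa$ over $G$ consists of finitely many points, links and tests. A \emph{link} from a point $z$ to a different point $z'$ is a tuple $(z,p,A,q,z')$, where $A$ is an automaton with states $p$ and $q$. A \emph{test} is a pair $(z,U)$ with $U\subseteq V$. A \emph{match} of $\kappa$ in a cover is a map $\xi$ from points to nodes such that $(\xi(z),p)\to_A^*(\xi(z'),q)$ for every link, and $\xi(z)\down\in U$ for every test.

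\begin{lemma}[Lifting]\label{lem:lift}
Let $G$ be finite, let $\kappa$ be a network whose automata are reversible, and let $N$ be a normal subgroup of $F$ of finite index. There is a normal subgroup $N'\subseteq N$ of finite index such that every match of $\kappa$ in $G_{N'}$ has the same projection to $G_N$ as some match of $\kappa$ in $T$. The subgroup $N'$ does not depend on the tests of $\kappa$, and any smaller normal subgroup works as well.
\end{lemma}

\begin{proof}
A \emph{pattern} chooses a node $(g_z,u_zN)$ of $G_N$ for each point $z$. For each link $(z,p,A,q,z')$, it also chooses one of the products $f_1K_1\cdots f_rK_r$ that make up $L_A((g_z,p),(g_{z'},q))$ by Lemma~\ref{lem:products}. There are finitely many patterns.

With a pattern we associate a system of equations. It has an unknown $x_z$ for each point, and further unknowns $y_1,\dots,y_{r-1}$ for each link. Writing $y_0=x_z$ and $y_r=x_{z'}$, the equations are
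\[
x_zN=u_zN\quad\text{for each point},\qquad y_iK_i=y_{i-1}f_iK_i\quad\text{for each link and each }i\in[r].
\]
The group $N$ is finitely generated, because it has finite index in $F$. Apply Proposition~\ref{prop:HL} to each of these systems that has no solution. Let $N'$ be the intersection of $N$ with the resulting subgroups.

Now let $z\mapsto(g_z,u_zN')$ be a match in $G_{N'}$. By~\eqref{eq:runs}, each link has a product with $u_z^{-1}u_{z'}\in f_1K_1\cdots f_rK_rN'$. This defines a pattern. When every subgroup is multiplied by $N'$, its system has a solution with $x_z=u_z$. By the choice of $N'$, the system itself has a solution $(x_z)_z$.

The map $z\mapsto(g_z,x_z)$ satisfies all links in $T$, by~\eqref{eq:runs}. It has the same projection to $G_N$ as the given match. In particular it has the same projection to $G$, and so it satisfies the tests.
\end{proof}

\subsection{A Local Checker for Networks}

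A \emph{cut} of $\kappa$ is a pair $(Y,\gamma)$, where $Y$ is a set of points and $\gamma$ assigns to each link with exactly one end in $Y$ a state of its automaton. Such a link \emph{leaves} $Y$ if its first point is in $Y$, and \emph{enters} $Y$ otherwise. For a point $z$, let $\gamma_z$ map each link $(z,p,A,q,z')$ to $p$ and each link $(z',p,A,q,z)$ to $q$. A cut is \emph{derivable} at a node of $G$ if it is obtained by finitely many applications of the following rules.

\begin{description}
\item[(emp)] $(\emptyset,\emptyset)$ is derivable at every node.
\item[(point)] $(\{z\},\gamma_z)$ is derivable at $g$ if $g\in U$ for all tests $(z,U)$.
\item[(join)] Suppose that $(Y_1,\gamma_1)$ and $(Y_2,\gamma_2)$ are derivable at $g$, that $Y_1\cap Y_2=\emptyset$, and that $\gamma_1,\gamma_2$ agree on the links between $Y_1$ and $Y_2$. Then their \emph{join} $(Y_1\cup Y_2,\gamma)$ is derivable at $g$, where $\gamma$ is the restriction of $\gamma_1\cup\gamma_2$.
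\item[(move)] If $(Y,\gamma)$ is derivable at $\src(a)$, then $(Y,\gamma')$ is derivable at $\tgt(a)$, provided that $(\gamma(\ell),\gamma'(\ell))\in A_a$ for each link $\ell$ leaving $Y$, and $(\gamma'(\ell),\gamma(\ell))\in A_{\bar a}$ for each link $\ell$ entering $Y$. Here $A$ is the automaton of $\ell$.
\end{description}

Our networks will have a distinguished point $\pt$, and sometimes a second one $\ps$, neither of which carries a test. Let $\fin$ be the cut $(Y,\gamma_\pt)$ where $Y$ consists of all points except $\pt$. Let $\ini:=(\{\ps\},\gamma_\ps)$.

When $\ps$ is present, we define the \emph{cut automaton} $C^\kappa$. Its states are the cuts that contain $\ps$ and not $\pt$. It has a transition $(c,c')$ along a move $a$ if the side condition of (move) allows passing from $c$ to $c'$ along $a$. It also has a transition $(c,c')$ at a node $g$ if $c'$ is the join of $c$ with a cut derivable at $g$.

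\begin{lemma}[Soundness and completeness]\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item If $\fin$ is derivable at $g'$, then $\kappa$ has a match in $G$ with $\pt\mapsto g'$. If $C^\kappa$ has a run in $G$ from $(g,\ini)$ to $(g',\fin)$, then $\kappa$ has a match in $G$ with $\ps\mapsto g$ and $\pt\mapsto g'$.
\item Suppose that the automata of $\kappa$ are saturated, and let $\xi$ be a match in $T$. Then $\fin$ is derivable at $\xi(\pt)\down$. If $\ps$ is present, then $C^\kappa$ has a run in $T$ from $(\xi(\ps),\ini)$ to $(\xi(\pt),\fin)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} Say that $\xi\colon Y\to V$ \emph{realises} $(Y,\gamma)$ at $g$ if it satisfies the tests and links inside $Y$, and for each link $\ell=(z,p,A,q,z')$,
\[
(\xi(z),p)\to_A^*(g,\gamma(\ell))\ \text{ if $\ell$ leaves $Y$},\qquad
(g,\gamma(\ell))\to_A^*(\xi(z'),q)\ \text{ if $\ell$ enters $Y$}.
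\]
The cut given by (point) is realised by $z\mapsto g$. Rule (move) keeps the same realising map, and (join) takes the union of two. A map that realises $\fin$ at $g'$ extends to a match by $\pt\mapsto g'$. Both claims follow by induction.

\emph{Item 2.} By saturation, we can merge consecutive node transitions of a run, and replace an excursion along $e$ and back along $\bar e$ with a node transition. So each link $\ell$ has a witnessing run that follows the shortest path in $T$ between the images of its ends, and takes exactly one node transition at each node $h$ of this path. Call this transition $(\mathrm{in}_h(\ell),\mathrm{out}_h(\ell))$.

Root $T$ at $\xi(\pt)$. Let $Y_h$ be the set of points $z\neq\pt$ such that $\xi(z)$ lies in the subtree at $h$. Let $c_h$ be the cut on $Y_h$ that gives $\mathrm{out}_h$ to leaving links and $\mathrm{in}_h$ to entering links. At the root, $c_h=\fin$. If $\pt$ is the only point, we are done by (emp). Otherwise we derive $c_h$ at $h\down$, bottom-up, for the finitely many $h$ with $Y_h\neq\emptyset$.

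The set $Y_h$ is partitioned into \emph{pieces}: the singletons $\{z\}\subseteq Y_h$ with $\xi(z)=h$, and the non-empty sets $Y_{h'}$ for children $h'$ of $h$. The path of any link that leaves or enters a piece passes through $h$. We proceed in four steps.
\begin{enumerate}
\item[(a)] For each piece, derive the cut that gives $\mathrm{in}_h$ to leaving links and $\mathrm{out}_h$ to entering links. For a singleton this is (point). For $Y_{h'}$, apply (move) to $c_{h'}$ along the dart from $h'$ to $h$.
\item[(b)] Apply (move) at the node $h$ to each piece, so that all its links get $\mathrm{out}_h$. Entering links use reflexivity.
\item[(c)] Join the pieces, which now agree on the links between them.
\item[(d)] Apply (move) at $h$ to change entering links from $\mathrm{out}_h$ to $\mathrm{in}_h$. Leaving links use reflexivity.
\end{enumerate}
The result is $c_h$. In the whole derivation, the cuts that contain $\ps$ form the required run of $C^\kappa$.
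\end{proof}

\section{Abstract Semantics on Bag Graphs}\label{sec:bags}

Fix a normal sentence $\varphi$. Let $k\geq1$ bound the arities of its relation names and fixpoint variables, and the number of free variables of each subformula. The elements of $[k]$ are called \emph{names}.

A \emph{block} is a negative subformula that is either the argument of a negation or the body of a fixpoint or TC-formula. In the last case we call it a \emph{TC-block}. A block is built by $\land,\lor,\exists$ from its \emph{leaves}, which are equalities, TC-formulas, and formulas $P\bar w$. Here $P$ is a \emph{predicate}: a relation name, a fixpoint variable, a fixpoint operator $[\mu_{X,\bar u}\,\psi]$, or a negation $\lnot\psi$. A negation is regarded as applied to the list $\bar w$ of its free variables.

A \emph{disjunct} of a block is obtained by keeping one side of each disjunction above the leaves. It amounts to an existentially quantified conjunction of leaves. The \emph{height} of a block is one more than the largest height of the body of a TC-leaf of it, and it is $1$ if there is no TC-leaf.

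\subsection{The Abstract Semantics}

A \emph{bag graph} is a connected graph $G$ whose letters specify the following.
\begin{itemize}
\item A saturated automaton $E$ with state set $[k]$, such that $E_{\bar a}=E_a^{-1}$ for all moves $a$. It says which names denote the same element. Note that $E$ is reversible.
\item For each node, a set of \emph{facts} $R\bar n$, where $\bar n$ is a tuple of names.
\item For each TC-subformula $\tau$, an automaton $S^\tau$, its \emph{certificate}. Its state set $Q_\tau$, and one condition~\eqref{eq:adm} that it must satisfy, are given below.
\end{itemize}

A \emph{valuation} $\theta$ maps each $r$-ary fixpoint variable to a subset of $V\times[k]^r$. By induction on $\varphi$, we define a set $\sem{\chi}_\theta\subseteq V\times[k]^r$ for each predicate, each positive formula, and each block that is not a TC-block. For a formula $\chi$, the tuple in $[k]^r$ is an assignment $\nu$ of names to its free variables, or to $\bar u$ if $\chi$ is the body of $\mu_{X,\bar u}$. Assignments are silently restricted when we pass to subformulas. In the same induction we define an automaton $A^\tau_\theta$ for each TC-subformula $\tau$.

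\paragraph{Predicates.}
The set $\sem{R}_\theta$ consists of the pairs $(g,\bar n)$ such that $R\bar n$ is a fact of $g$. We let $\sem{X}_\theta=\theta(X)$, and $\sem{\lnot\psi}_\theta$ is the complement of $\sem{\psi}_\theta$. Finally, $\sem{\mu_{X,\bar u}\,\psi}_\theta$ is the least fixpoint of $Z\mapsto\sem{\psi}_{\theta[X\mapsto Z]}$.

\paragraph{Positive formulas.}
Conjunction and disjunction are intersection and union. Further,
\begin{itemize}
\item $(g,\nu)\in\sem{P\bar w}_\theta$ iff $(g,\nu(\bar w))\in\sem{P}_\theta$;
\item $(g,\nu)\in\sem{w=w'}_\theta$ iff $(\nu(w),\nu(w'))\in E_g$;
\item $(g,\nu)\in\sem{\exists w\,\psi}_\theta$ iff there are a move $a$ from $g$ and a pair $(\tgt(a),\nu')\in\sem{\psi}_\theta$ such that $(\nu(v),\nu'(v))\in E_a$ for all free variables $v$ of $\exists w\,\psi$.
\end{itemize}

\paragraph{Networks of a block.}
Let $\chi(\bar u,\bar v)$ be a TC-block, and let $\bar m,\bar n$ be tuples of names for $\bar u,\bar v$. We write $(z,i)\approx(z',j)$ for the link $(z,i,E,j,z')$. The family $\Net(\chi,\bar m,\bar n)$ has one network for each way of making the choices below. All of them contain the points $\ps$ and $\pt$.
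\begin{enumerate}
\item Choose a disjunct of $\chi$. Choose some of its TC-leaves $[\eta]^*\,\bar w\bar w'$ to be \emph{idle}, and replace those with the equalities $\bar w=\bar w'$.
\item For each variable $w$ that is in $\bar u\bar v$ or is quantified above the leaves of the disjunct, create a point $z_w$ and choose a name $n_w$. Write $\hat w=(z_w,n_w)$. Add the links $(\ps,m_i)\approx\hat u_i$ and $(\pt,n_i)\approx\hat v_i$.
\item For each equality $w=w'$ between distinct variables, add $\hat w\approx\hat w'$.
\item For each leaf $P\bar w$, create a point $z$ and choose names $\bar l$. Add the links $(z,l_i)\approx\hat w_i$ and the test $(z,\{g:(g,\bar l)\in\sem{P}_\theta\})$.
\item For each remaining TC-leaf $\tau=[\eta]^*\,\bar w\bar w'$, create points $z,z'$ and choose names $\bar l,\bar l'$. Add the links $(z,l_i)\approx\hat w_i$, $(z',l'_i)\approx\hat w'_i$ and $(z,\bar l,A^\tau_\theta,\bar l',z')$.
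\end{enumerate}
For any other block $\chi(\bar v)$, we define $\Net(\chi,\bar n)$ in the same way, without $\bar u$, $\bar m$ and $\ps$. We then put
\[
(g,\bar n)\in\sem{\chi}_\theta\quad\text{iff}\quad\text{the cut $\fin$ of some network in $\Net(\chi,\bar n)$ is derivable at $g$.}
\]

\paragraph{TC-formulas.}
Let $\tau$ have body $\eta$ and arity $r$. The state set $Q_\tau$ is the disjoint union of $[k]^r$ and of the state sets of the cut automata $C^\kappa$, for all $\bar m,\bar n$ and all $\kappa\in\Net(\eta,\bar m,\bar n)$. It depends only on $\varphi$ and $k$. The automaton $B^\tau_\theta$ has the transitions of all these $C^\kappa$. In addition, for $\kappa\in\Net(\eta,\bar m,\bar n)$ it has at every node a transition from $\bar m$ to the state $\ini$ of $C^\kappa$, and one from the state $\fin$ of $C^\kappa$ to $\bar n$. We define
\[
A^\tau_\theta\ :=\ \text{the least saturated automaton that contains $B^\tau_\theta$ and $S^\tau$.}
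\]
The condition on certificates is that
\begin{equation}\label{eq:adm}
(B^\tau_\theta)_e\subseteq S^\tau_e\qquad\text{for all darts }e.
\end{equation}
Saturation adds only node transitions, so~\eqref{eq:adm} gives $(A^\tau_\theta)_e=S^\tau_e$. The dart transitions of $B^\tau_\theta$ are determined by those of $E$ and of the automata of the TC-leaves of $\eta$. By induction, they do not depend on $\theta$, and~\eqref{eq:adm} is a Boolean condition on the letters of $e$ and $\bar e$.

All clauses except the one for negation are monotone, so the least fixpoints exist. We say that $G$ \emph{satisfies} $\varphi$ if $\sem{\varphi}\neq\emptyset$. If $\varphi$ is stratified, then $A^\tau_\theta$ and $B^\tau_\theta$ do not depend on $\theta$. In that case we call $G$ \emph{reversible} if every $A^\tau$ is reversible.

\begin{theorem}\label{thm:char}
Let $\varphi$ be a normal sentence.
\begin{enumerate}
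\item It has a model iff some bag graph satisfies it.
\item If it is stratified, then it has a finite model iff some finite reversible bag graph satisfies it.
\end{enumerate}
\end{theorem}

We prove the two directions in the next two subsections, treating both items together. Given a structure $\M$ and a valuation $\Theta$ of the fixpoint variables in $\M$, we write $\chi^\M_\Theta$ for the relation defined by a formula or predicate $\chi$.

\subsection{From Models to Bag Graphs}

Let $\M$ be a model of $\varphi$. The nodes of $G$ are all maps $g$ from $[k]$ to the domain of $\M$, and any two distinct nodes are joined by a pair of darts. For a move $a$ from $g$ to $g'$, let $E_a=\{(n,n'):g(n)=g'(n')\}$. The facts of $g$ are the $R\bar n$ such that $R$ holds of $g(\bar n)$ in $\M$.

We define the certificates from the innermost TC-subformulas outwards. For item~1, let $S^\tau$ consist of just the dart transitions of $B^\tau_\theta$. For item~2, let $S^\tau=(B^\tau)^\sharp$. In that case $A^\tau=S^\tau$ is reversible by Lemma~\ref{lem:completion}, and $G$ is finite if $\M$ is. In both cases~\eqref{eq:adm} holds, and $B^\tau_\theta\subseteq A^\tau_\theta\subseteq(B^\tau_\theta)^\sharp$. Hence $A^\tau_\theta$ and $B^\tau_\theta$ have the same reachability relation in $G$.

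For a relation $W$ on $\M$, let $W^G=\{(g,\bar n):g(\bar n)\in W\}$.

\begin{lemma}\label{lem:tograph}
Suppose that $\Theta(X)^G\subseteq\theta(X)$ for positive $X$, and $\theta(X)\subseteq\Theta(X)^G$ for negative $X$. Then:
\begin{enumerate}
\item[(a)] $(\chi^\M_\Theta)^G\subseteq\sem{\chi}_\theta$ for positive formulas and predicates $\chi$;
\item[(b)] $\sem{\chi}_\theta\subseteq(\chi^\M_\Theta)^G$ for negative predicates and for blocks $\chi$ that are not TC-blocks;
\item[(c)] if $A^\tau_\theta$ has a run in $G$ from $(g,\bar m)$ to $(g',\bar n)$, then $\tau$ holds of $g(\bar m),g'(\bar n)$ under $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on subformulas, for all $\theta$ and $\Theta$ at once. Relation names, fixpoint variables, and positive equalities, conjunctions and disjunctions are immediate. Negation exchanges (a) and (b). For a positive $\exists w\,\psi$, a satisfying assignment of $\psi$ has at most $k$ values. These fit into one node, which is one move away from any other.

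\emph{Positive fixpoints.} Let $Z=\sem{\mu_{X,\bar u}\,\psi}_\theta$, and let $W$ be the largest relation with $W^G\subseteq Z$. By induction, $(\psi^\M_{\Theta[X\mapsto W]})^G\subseteq\sem{\psi}_{\theta[X\mapsto Z]}=Z$, and so $\psi^\M_{\Theta[X\mapsto W]}\subseteq W$. Thus $W$ contains the least fixpoint in $\M$, which gives (a).

\emph{Negative fixpoints.} Let $W$ be the least fixpoint in $\M$. By induction, $\sem{\psi}_{\theta[X\mapsto W^G]}\subseteq W^G$. Thus $W^G$ contains the least fixpoint in $G$, which gives (b).

\emph{Blocks.} Let $\xi$ be a match in $G$ of a network of a block $\chi$. Assign to each variable $w$ the element $\xi(z_w)(n_w)$. Along a run of $E$, the element $g(n)$ denoted by the configuration $(g,n)$ does not change. Together with (b) and (c) for the leaves, this shows that the assignment satisfies the chosen disjunct. So $\chi$ holds of $\xi(\pt)(\bar n)$, or of $\xi(\ps)(\bar m),\xi(\pt)(\bar n)$ in the case of a TC-block.

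Now (b) follows from item~1 of Lemma~\ref{lem:cuts}. For (c), take a run of $B^\tau_\theta$ with the same endpoints and split it at its visits to $[k]^r$. Each segment contains a run of some $C^\kappa$ from $\ini$ to $\fin$. By item~1 of Lemma~\ref{lem:cuts} again, each segment yields one step of the transitive closure.
\end{proof}

By (a), the graph $G$ satisfies $\varphi$. This proves the left-to-right implications of Theorem~\ref{thm:char}.

\subsection{From Bag Graphs to Models}

We first turn a cover into a structure. Simply gluing the bags along $E$ could create cliques that lie in no bag. We avoid this as in~\cite{HO}.

\begin{lemma}\label{lem:realise}
Let $H$ be a cover of a bag graph. There are a structure $\M$, which is finite if $H$ is, and a set of \emph{occurrences} $(h,b)$, where $h$ is a node of $H$ and $b$ maps $[k]$ into $\M$, with the following properties.
\begin{enumerate}
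\item[(O1)] Every node has an occurrence. The facts of $\M$ are exactly the $R\,b(\bar n)$ such that $(h,b)$ is an occurrence and $R\bar n$ is a fact of $h$.
\item[(O2)] For each occurrence $(h,b)$ and each move $a$ from $h$ to $h'$, there is an occurrence $(h',b')$ with $b(n)=b'(n')$ for all $(n,n')\in E_a$. Also, $b(n)=b(n')$ for all $(n,n')\in E_h$.
\item[(O3)] If $(h,b)$ and $(h',b')$ are occurrences with $b(n)=b'(n')$, then $(h,n)\to_E^*(h',n')$ in $H$.
\item[(O4)] Every clique of $\M$ of length at most $k$ is of the form $b(\bar n)$ for some occurrence $(h,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\to^*_E$ is an equivalence on the configurations in $H$. Write $[h,n]$ for its classes, and let $\bag(h)=\{[h,n]:n\in[k]\}$. Let $\mathcal U$ be the family of those sets of at most $k$ classes that are contained in no bag. Each of them has at least two members.

An element of $\M$ is a pair $(c,f)$, where $c$ is a class and $f$ assigns a number $f(U)\in[\,|U|-1\,]$ to each $U\in\mathcal U$ containing $c$. Two elements $(c,f)$ and $(c',f')$ are \emph{compatible} if $c\neq c'$ and $f(U)\neq f'(U)$ for all $U\in\mathcal U$ containing both classes. A pair $(h,b)$ is an occurrence if each $b(n)$ has class $[h,n]$ and distinct values of $b$ are compatible. We define the facts of $\M$ by (O1). Property (O3) and the last part of (O2) are then clear.

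We claim that if $I$ is a set of pairwise compatible elements whose classes are in $\bag(h)$, then $I$ is contained in the image of $b$ for some occurrence $(h,b)$. Indeed, for each $U\in\mathcal U$, the members of $I$ define a partial injection from $U\cap\bag(h)$ to $[\,|U|-1\,]$. Since $U\not\subseteq\bag(h)$, it extends to a total injection $\iota_U$. Take $b(n)=([h,n],\,U\mapsto\iota_U([h,n]))$.

The claim with $I=\emptyset$ completes (O1). For (O2), apply it to $h'$ and $I=\{b(n):(n,n')\in E_a\text{ for some }n'\}$. For $(n,n')\in E_a$, the elements $b(n)$ and $b'(n')$ then have the same class and both lie in the image of $b'$, so they are equal.

For (O4), the distinct entries of a clique are pairwise compatible. If the set $U$ of their classes were in $\mathcal U$, they would assign $|U|$ distinct numbers in $[\,|U|-1\,]$ to $U$, which is impossible. So $U$ lies in a bag, and the claim applies.
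\end{proof}

Now let $G$ be a bag graph satisfying $\varphi$, and let $d$ bound the heights of all blocks. We choose normal subgroups $F=N_0\supseteq N_1\supseteq\dots\supseteq N_d$ such that, writing $G_i$ for $G_{N_i}$:
\begin{quote}
$(\star)$\quad For every $i<d$, every valuation, and every network of every block, each match in $G_{i+1}$ has the same projection to $G_i$ as some match in $T$.
\end{quote}
For item~1 of Theorem~\ref{thm:char}, take $N_1=\dots=N_d=\{1\}$. For item~2, the graph $G$ is finite and reversible. There are finitely many networks, and only their tests depend on the valuation. So repeated use of Lemma~\ref{lem:lift} gives such a chain with all $N_i$ of finite index.

Let $\M$ be obtained from $H=G_d$ by Lemma~\ref{lem:realise}. For item~2, it is finite. For $Z\subseteq V\times[k]^r$, let
\[
Z^\M=\{b(\bar n):(h,b)\text{ is an occurrence and }(h\down,\bar n)\in Z\}.
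\]

\begin{lemma}\label{lem:tomodel}
Suppose that $\theta(X)^\M\subseteq\Theta(X)$ for positive $X$, and $\Theta(X)\subseteq\theta(X)^\M$ for negative $X$. Let $(h,b)$ and $(h',b')$ be occurrences. Then:
\begin{enumerate}
\item[(a)] $(\sem{\chi}_\theta)^\M\subseteq\chi^\M_\Theta$ for positive formulas and predicates $\chi$;
\item[(b)] for a negative predicate $P$, every tuple of $P^\M_\Theta$ is in $(\sem{P}_\theta)^\M$, where the tuple is assumed to be a clique if $P$ is a negation;
\item[(c)] if a block $\chi$ that is not a TC-block holds of $b'(\bar n)$ under $\Theta$, then $({h'}\down,\bar n)\in\sem{\chi}_\theta$;
\item[(d)] if the body of $\tau$ has height $j$ and holds of $b(\bar m),b'(\bar n)$ under $\Theta$, then $A^\tau_\theta$ has a run in $G_{d-j}$ from the projection of $(h,\bar m)$ to that of $(h',\bar n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on subformulas, for all valuations and occurrences at once.

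\emph{Item (a).} Relation names are handled by (O1), and equalities and quantifiers by (O2). Fixpoint variables, conjunctions and disjunctions are immediate. The case of $\lnot\psi$ is the contrapositive of (c) for $\psi$.

For $\mu_{X,\bar u}\,\psi$, let $W$ be the least fixpoint in $\M$, and let $Z$ be the largest set with $Z^\M\subseteq W$. By induction, $(\sem{\psi}_{\theta[X\mapsto Z]})^\M\subseteq W$, and so $\sem{\psi}_{\theta[X\mapsto Z]}\subseteq Z$. Thus $Z$ contains the least fixpoint in $G$.

\emph{Item (b).} Relation names are handled by (O1), and fixpoint variables by the assumption. Suppose that $\lnot\psi$ holds of a clique. By (O4), this clique is $b(\bar n)$ for some occurrence $(h,b)$. By (a) for $\psi$, we get $(h\down,\bar n)\notin\sem{\psi}_\theta$, as required.

For $\mu_{X,\bar u}\,\psi$, let $Z$ be the least fixpoint in $G$. Suppose that $\psi$ holds of $\bar a$ under $\Theta[X\mapsto Z^\M]$. Since $\psi$ is guarded, $\bar a$ is a clique, so $\bar a=b(\bar n)$ for some occurrence $(h,b)$. By (c), we have $(h\down,\bar n)\in\sem{\psi}_{\theta[X\mapsto Z]}=Z$, and so $\bar a\in Z^\M$. Thus $Z^\M$ contains the least fixpoint in $\M$.

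\emph{Items (c) and (d).} Let $j$ be the height of the block. Fix a disjunct that holds, and an assignment $\alpha$ that witnesses it. We choose a network of the block, and map its points to nodes of $H$, as follows.
\begin{itemize}
\item Map $\pt$ to $h'$, and map $\ps$, if present, to $h$.
\item For a variable $w$, use (O4) to write $\alpha(w)=b_w(n_w)$ for an occurrence $(h_w,b_w)$. Map $z_w$ to $h_w$.
\item For a leaf $P\bar w$, we have $\alpha(\bar w)\in(\sem{P}_\theta)^\M$ by (b). Note that if $P$ is a negation, its guard belongs to the same disjunct, so $\alpha(\bar w)$ is a clique. This gives names $\bar l$ and an occurrence whose node satisfies the test. Map the point of the leaf to this node.
\item Declare a TC-leaf $\tau'=[\eta]^*\,\bar w\bar w'$ idle if $\alpha(\bar w)=\alpha(\bar w')$. Otherwise it is witnessed by a sequence of tuples $\bar a_0,\dots,\bar a_t$ with $t\geq1$, all of which are cliques since $\eta$ is guarded. By (O4), write $\bar a_i=b_i(\bar l_i)$ for occurrences $(h_i,b_i)$. Map the two points of the leaf to $h_0$ and $h_t$, with names $\bar l_0$ and $\bar l_t$. The block $\eta$ has height at most $j-1$. So (d), applied to each step, gives a run of $A^{\tau'}_\theta$ in $G_{d-j+1}$ from the projection of $(h_0,\bar l_0)$ to that of $(h_t,\bar l_t)$.
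\end{itemize}
Every link $\approx$ joins two names that denote the same element of $\M$, so it is satisfied in $H$ by (O3). Hence the projection of our map to $G_{d-j+1}$ is a match.

By $(\star)$, there is a match $\xi$ in $T$ with the same projection to $G_{d-j}$. All automata of the network are saturated, so item~2 of Lemma~\ref{lem:cuts} applies. In case (c), it shows that $\fin$ is derivable at $\xi(\pt)\down={h'}\down$. In case (d), it gives a run of the cut automaton, and hence a run of $A^\tau_\theta$ in $T$ from $(\xi(\ps),\bar m)$ to $(\xi(\pt),\bar n)$. Its projection to $G_{d-j}$ is the required run.
\end{proof}

Since $\sem{\varphi}\neq\emptyset$ and every node has an occurrence, (a) shows that $\M$ is a model of $\varphi$. This completes the proof of Theorem~\ref{thm:char}.

\subsection{Reduction to Fixpoint Terms}

Call a class of normal sentences \emph{narrow} if it meets two conditions. First, $k$ and the nesting depth of negations, fixpoints and TC-formulas are bounded. Second, each block has polynomially many disjuncts, each with a bounded number of variables and leaves.

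\begin{lemma}\label{lem:size}
Given a normal sentence $\varphi$, one can compute in time $2^{\poly(\|\varphi\|)}$ a term that holds at some node of a connected graph iff this graph is a bag graph satisfying $\varphi$. If $\varphi$ is stratified, one can likewise compute a term that, on finite graphs, also requires reversibility. On a narrow class, both computations take polynomial time.
\end{lemma}

\begin{proof}
Let $n=\|\varphi\|$; we can take $k\leq n$. A block has $2^{\poly(n)}$ networks in total. Each has $\poly(n)$ points and links $\approx$, and at most one further link for each TC-leaf. A cut consists of a set of points and at most one state for each link. So the total number of cuts for a block is at most
\[
2^{\poly(n)}\cdot\prod_{\tau'}|Q_{\tau'}|,
\]
where $\tau'$ ranges over its TC-leaves. The same bound holds for $|Q_\tau|$ when the block is the body of $\tau$. When this recurrence is unfolded, each TC-subformula contributes at most one factor $2^{\poly(n)}$. Hence all these numbers are $2^{\poly(n)}$.

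We regard three kinds of objects as vectors of subsets of $V$: the sets $\sem{\chi}_\theta$, indexed by tuples of names; the derivability relation of a block, indexed by cuts; and the node transitions of $A^\tau_\theta$, indexed by pairs of states. Dart transitions are letters, by~\eqref{eq:adm}.

Each clause of the abstract semantics is then an operator or the least fixpoint of an operator, of size polynomial in $n$ and in the lengths of these vectors. For example, the last saturation condition says that $(p,q)$ is a transition at every node satisfying $\langle\beta\rangle\,(p',q')$, where $\beta$ states that $(p,p')\in S^\tau_e$ and $(q',q)\in S^\tau_{\bar e}$. The term for each leaf is used at most twice, once for derivability and once for the enclosing automaton. All other subterms are used once. So the term for $\sem{\varphi}$ has size $2^{\poly(n)}$.

The conditions on $E$ and condition~\eqref{eq:adm} are modal formulas, and a greatest fixpoint imposes them at all nodes. Finally, on a finite graph, $A^\tau$ is reversible iff no infinite run takes one-way transitions infinitely often. The existence of such a run is a B\"uchi condition, defined by two nested fixpoints over vectors indexed by $Q_\tau$. We impose its negation at all nodes, for all states and all $\tau$.

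On a narrow class, a block has polynomially many networks, each with boundedly many points and links. As the nesting depth is bounded, all the numbers above are polynomial, and the duplication of terms costs a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds, make the sentence normal, compute the term of Lemma~\ref{lem:size}, and apply Proposition~\ref{prop:terms}. The truth of a term at a node depends only on the connected component of that node. So the procedure is correct by Theorem~\ref{thm:char}, and it takes doubly exponential time.

The lower bounds hold already for GNFO, which has the finite model property and a \TwoExp-hard satisfiability problem~\cite{BCS}.
\end{proof}

\section{Dynamic Logics and Path Queries}\label{sec:pdl}

\begin{corollary}\label{cor:others}
Finite satisfiability is in \TwoExp\ for ICPDL~\cite{GLL}, for the unary negation fragment UNTC of GNTC~\cite{FF,FFN}, and for unary negation with regular path expressions~\cite{JLMS}. So is finite entailment of Boolean unions of conjunctive two-way regular path queries over $\mathcal{ALCI}$ knowledge bases.
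\end{corollary}

\begin{proof}
The three logics have polynomial translations into GNTC that preserve the structure; see~\cite{FF,FFN}. For entailment, write the knowledge base together with the negated query as one sentence, quantifying the individuals existentially at the top. The negation of the query is positive, as are any inequalities between individuals, so they need no guard. This gives a stratified normal sentence of polynomial size.
\end{proof}

PDL with loops extends PDL with formulas $\mathrm{loop}(\pi)$, which hold at a world if the program $\pi$ leads from this world to itself. We allow converse and arbitrary tests.

\begin{theorem}\label{thm:loop}
Finite satisfiability of PDL with loops, with or without converse, is \Exp-complete.
\end{theorem}

\begin{proof}
The lower bound is that of PDL, which has the finite model property~\cite{FL}. For the upper bound, we translate a formula $\psi_0$ into a narrow class of stratified normal sentences. Lemma~\ref{lem:size}, Proposition~\ref{prop:terms} and Theorem~\ref{thm:char} then give an exponential-time procedure.

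Introduce a unary relation $P_\psi$ for each subformula $\psi$ of $\psi_0$. If $\psi$ is $\langle\pi\rangle\psi'$ or $\mathrm{loop}(\pi)$, convert $\pi$ into a word automaton of linear size, with one initial state $i$ and one final state $f$. Each transition $(q,c,q')$ is labelled by a formula $c(x,x')$ of one of the forms $axx'$, $ax'x$, $x=x'$, or $x=x'\land P_{\psi''}x$. Let $\mathrm{end}(x,y)$ be $P_{\psi'}y$ in the first case and $x=y$ in the second.

Let $Q$ be the disjoint union of all the state sets, which we may assume to be non-empty. Add unary relations $P_q$ for $q\in Q$, and a binary relation $O$. The intended meaning of $P_qu\land Oux$ is that $u$ stands for the pair $(x,q)$. The sentence is the conjunction of the following.
\begin{enumerate}
\item $\exists x\,P_{\psi_0}x$, and the defining equivalences of $P_\psi$ for propositions and Boolean subformulas $\psi$.
\item $\forall x\exists u\,(P_qu\land Oux)$ for each $q$, and $\lnot\exists u\,(P_qu\land P_{q'}u)$ for all $q\neq q'$.
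\item For each diamond or loop $\psi$, the sentence $\forall x\,\big(P_\psi x\to\exists uy\,(P_iu\land\mathrm{end}(x,y)\land\rho\,uxy)\big)$, where
\[
\rho=\Big[\mu_{X,uxy}\ (P_fu\land x=y)\lor\bigvee_{(q,c,q')}\exists u'x'\,\big(P_qu\land c(x,x')\land P_{q'}u'\land Xu'x'y\big)\Big].
\]
\item For each diamond or loop $\psi$, the sentence
\[
\lnot\exists xyuv\,\big(\lnot P_\psi x\land\mathrm{end}(x,y)\land P_iu\land Oux\land P_fv\land Ovy\land[\eta]^*_{uv}\,uv\big),
\]
where $\eta=\bigvee_{(q,c,q')}\exists xx'\,\big(P_qu\land Oux\land c(x,x')\land P_{q'}v\land Ovx'\big)$.
\end{enumerate}
We write $\forall x\,(\alpha\to\beta)$ as $\lnot\exists x\,(\alpha\land\lnot\beta)$, and add the trivial guards $x=x$, $u=u$, $v=v$. The resulting sentences are normal and stratified, and they form a narrow class.

In any model, $P_\psi$ is the set of worlds that satisfy $\psi$, by induction on $\psi$. Indeed, if $P_\psi x$ holds, then conjunct~3 gives a witnessing run of the word automaton, because the sets $P_q$ are disjoint. Conversely, by conjunct~2, a witnessing run from $x$ gives an $\eta$-path, and then conjunct~4 forces $P_\psi x$. So a finite model of the sentence is a finite model of $\psi_0$.

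In the other direction, take a finite model of $\psi_0$ and form the disjoint union of $|Q|$ copies of it, one for each state. Let $P_q$ be the copy indexed by $q$, let $O$ relate any two copies of the same world, and let $P_\psi$ be the set of worlds satisfying $\psi$. Every $\eta$-path projects to a run of the word automaton in the original model, which gives conjunct~4. The other conjuncts clearly hold.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that finite satisfiability is \TwoExp-complete for GNTC (Theorem~\ref{thm:main}) and \Exp-complete for PDL with loops (Theorem~\ref{thm:loop}). We have also shown that clique guards and guarded fixpoints can be added to GNTC without increasing the complexity of satisfiability. For stratified sentences, the same is true of finite satisfiability.

We do not know whether finite satisfiability is decidable without stratification. If a negative TC-formula has a free fixpoint variable, the set of transitions that lie on cycles changes from one stage of the fixpoint to the next, and a single certificate no longer describes it. Our proof also does not address transitive closures with parameters, or GNFP-UP.

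Finally, we use Proposition~\ref{prop:HL} only qualitatively, so we obtain no explicit bound on the size of a smallest finite model. It would be interesting to know whether this size is elementary in the size of the sentence.

\begin{thebibliography}{99}
\small
\bibitem{ANB} H. Andr\'eka, I. N\'emeti, J. van Benthem. Modal languages and bounded fragments of predicate logic. \emph{J. Philos. Logic} 27, 1998.
\bibitem{AN} A. Arnold, D. Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. Elsevier, 2001.
\bibitem{Ash} C. J. Ash. Inevitable graphs: a proof of the type II conjecture and some related decision procedures. \emph{Internat. J. Algebra Comput.} 1, 1991.
\bibitem{ABO} K. Auinger, J. Bitterlich, M. Otto. Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and Ribes--Zalesskii, revisited and strengthened. arXiv:2507.11685, 2025.
\bibitem{BB} V. B\'ar\'any, M. Boja\'nczyk. Finite satisfiability for guarded fixpoint logic. \emph{Inform. Process. Lett.} 112, 2012. arXiv:1104.2262.
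\bibitem{BCS} V. B\'ar\'any, B. ten Cate, L. Segoufin. Guarded negation. \emph{J. ACM} 62, 2015.
\bibitem{BS} B. J. Bednarczyk, M. Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.
\bibitem{BBV} M. Benedikt, P. Bourhis, M. Vanden Boom. A step up in expressiveness of decidable fixpoint logics. \emph{LICS}, 2016.
\bibitem{Boj} M. Boja\'nczyk. Two-way alternating automata and finite models. \emph{ICALP}, 2002.
\bibitem{CKV} S. Cosmadakis, P. Kanellakis, M. Y. Vardi. Polynomial-time implication problems for unary inclusion dependencies. \emph{J. ACM} 37, 1990.
\bibitem{Dan} R. Danecki. Propositional dynamic logic with strong loop predicate. \emph{MFCS}, 1984.
\bibitem{DK} D. Danielski, E. Kiero\'nski. Finite satisfiability of unary negation fragment with transitivity. \emph{MFCS}, 2019.
\bibitem{FF} D. Figueira, S. Figueira. A common ancestor of PDL, conjunctive queries, and unary negation first-order. arXiv preprint, 2025.
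\bibitem{FFN} D. Figueira, S. Figueira, Y. Nakamura. Guarded negation transitive closure logic. \emph{LICS}, 2026. arXiv:2501.15303.
\bibitem{FL} M. J. Fischer, R. E. Ladner. Propositional dynamic logic of regular programs. \emph{J. Comput. System Sci.} 18, 1979.
\bibitem{GLL} S. G\"oller, M. Lohrey, C. Lutz. PDL with intersection and converse: satisfiability and infinite-state model checking. \emph{J. Symb. Logic} 74, 2009.
\bibitem{GW} E. Gr\"adel, I. Walukiewicz. Guarded fixed point logic. \emph{LICS}, 1999.
\bibitem{GGIM} V. Guti\'errez-Basulto, A. Gutowski, Y. Ib\'a\~nez-Garc\'ia, F. Murlak. Finite entailment of UCRPQs over $\mathcal{ALC}$ ontologies. \emph{KR}, 2022.
\bibitem{HL} B. Herwig, D. Lascar. Extending partial automorphisms and the profinite topology on free groups. \emph{Trans. Amer. Math. Soc.} 352, 2000.
\bibitem{HO} I. Hodkinson, M. Otto. Finite conformal hypergraph covers and Gaifman cliques in finite structures. \emph{Bull. Symb. Logic} 9, 2003.
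\bibitem{JLMS} J. C. Jung, C. Lutz, M. Martel, T. Schneider. Querying the unary negation fragment with regular path expressions. \emph{ICDT}, 2018.
\bibitem{PR} J.-\'E. Pin, C. Reutenauer. A conjecture on the Hall topology for the free group. \emph{Bull. London Math. Soc.} 23, 1991.
\bibitem{RZ} L. Ribes, P. A. Zalesskii. On the profinite topology on a free group. \emph{Bull. London Math. Soc.} 25, 1993.
\bibitem{Ste} B. Steinberg. Finite state automata: a geometric approach. \emph{Trans. Amer. Math. Soc.} 353, 2001.
\bibitem{Var} M. Y. Vardi. Reasoning about the past with two-way automata. \emph{ICALP}, 1998.
\end{thebibliography}

\end{document}
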